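\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper,width=150mm,top=25mm,bottom=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\eo}{e_{\mathrm{orb}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Rational Homology Projective Planes with Four Cyclic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a rational homology projective plane with four cyclic quotient singularities. Jo, Park and Park restricted the orders of these singularities when the smooth locus is simply-connected, and later showed that no such surface exists. We remove the hypothesis on the fundamental group. If $K_S$ is not numerically trivial, we prove that the singularity type of $S$ belongs to one of five explicit infinite series, all of whose members occur, or is one of eight further types, whose existence we leave open. For any $K_S$, the smooth locus has a connected cover of degree two or three. The proof combines Donaldson's diagonalization theorem with the logarithmic Bogomolov--Miyaoka--Yau inequality.
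\end{abstract}
\maketitle

\section{Introduction}

By a \emph{rational homology $\CP^2$} we mean a normal projective complex surface $S$ with the Betti numbers of $\CP^2$. We assume throughout that $S$ has quotient singularities, and we write $S^0$ for its smooth locus. Either $K_S$ is ample, or $-K_S$ is ample, or $K_S\equiv0$. Koll\'ar's algebraic Montgomery--Yang problem \cite[Conjecture 30]{Ko} predicted that $S$ has at most three singular points if $\pi_1(S^0)=1$. It is a special case of the following.

\begin{problem}[{\cite[Problem 32]{Ko}}]\label{prob}
Classify the rational homology $\CP^2$'s with at least four quotient singularities.
\end{problem}

The closest earlier results are these.
\begin{itemize}
\item There are at most five singular points, and five occur only for the type $3A_1+2A_3$ with $K_S\equiv0$ (Hwang and Keum \cite{HK1}).
\item If $\pi_1(S^0)=1$ and there are four singular points, then they are cyclic, $S$ is rational and $K_S$ is ample \cite{HK2,HK3,HK4}. The main theorem of Jo, Park and Park in \cite{JPP1} adds that their orders are $(2,3,5,n)$.
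\item The same authors solved the algebraic Montgomery--Yang problem in \cite{JPP2}. They showed that four cyclic singularities force $H_1(S^0;\Z)\ne0$.
\item The types with four singular points are known when $-K_S$ is ample (Belousov and Hwang \cite{BH}) and when $S$ is Gorenstein \cite{HKO}.
\end{itemize}

We study four cyclic singularities with no assumption on $\pi_1(S^0)$ or $H_1(S^0;\Z)$. We denote the singularity $\frac1p(1,q)$ by the Hirzebruch--Jung continued fraction $p/q=[n_1,\dots,n_\ell]$, up to reversal. Inside brackets, $2^k$ stands for $k$ entries equal to $2$. Put
\[
R_1=A_1+A_2+A_5,\qquad R_2=A_1+2A_3,\qquad R_3=3A_2,\qquad R_4=2A_1+A_3 .
\]

\begin{theorem}\label{main}
Let $S$ be a rational homology $\CP^2$ with four singular points, all cyclic, and suppose that $K_S\not\equiv0$. Then its singularity type is one of the following:
\begin{enumerate}[label=\textup{(\arabic*)}]
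\item $R_d+\frac1p(a,b)$, where $1\le d\le4$, the positive integers $a,b$ are coprime, and $p=(a+b)^2-dab>1$;
\item $2A_1+A_3+[2,n+1,2,2,3,2^{n-2}]$, where $n\ge3$;
\item one of the eight types in Table \ref{tab}.
\end{enumerate}
Every type in \textup{(1)} and \textup{(2)} occurs. In \textup{(2)} and \textup{(3)}, $K_S$ is ample.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|c|c}
No.&Type&Orders&$K_S^2$&$3\eo(S)$\\\hline
1&$2A_1+[2^3,3]+[3,2,2,3]$&$(2,2,9,16)$&$4/9$&$25/48$\\
2&$2A_1+[4]+[2^3,3,2^3]$&$(2,2,4,24)$&$2/3$&$7/8$\\
3&$A_1+A_2+[4]+[2^5,3]$&$(2,3,4,13)$&$6/13$&$25/52$\\
4&$A_1+[3]+[4]+A_7$&$(2,3,4,8)$&$1/3$&$5/8$\\
5&$A_1+[3]+[4]+[3,2^6,3]$&$(2,3,4,32)$&$1/3$&$11/32$\\
6&$A_1+A_2+[3]+[3,2^4,3]$&$(2,3,3,24)$&$1/3$&$5/8$\\
7&$A_1+A_2+[3]+[4,2^4,3,2]$&$(2,3,3,54)$&$1/3$&$5/9$\\
8&$A_1+2[3]+[2^3,3,2^3]$&$(2,3,3,24)$&$1/3$&$5/8$
\end{tabular}
\medskip
\caption{The types whose existence remains open.}\label{tab}
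\end{table}

Thus, when $K_S\not\equiv0$ and outside these eight types, the orders are
\[
(2,3,6,p),\qquad(2,4,4,p),\qquad(3,3,3,p)\qquad\text{or}\qquad(2,2,4,p).
\]
We also obtain the following strengthening of the cyclic case of \cite{JPP2}, in which $K_S$ is arbitrary.

\begin{corollary}\label{cor}
If a rational homology $\CP^2$ has at least four singular points, all cyclic, then $|H_1(S^0;\Z)|$ is divisible by $2$ or by $3$.
\end{corollary}

\begin{remark}
This is not a full solution of Problem \ref{prob}. We do not decide the types in Table \ref{tab}, list the types with $K_S\equiv0$, or treat non-cyclic singularities.
\end{remark}

The proof starts from the lattice embedding of \cite{JPP1} and the characteristic vector $(\pm3,\pm1,\dots,\pm1)$ introduced in \cite{JPP2}. We move this vector along the plumbing chains, as in the algorithm of \cite{OS2}, and follow the position of the entry $\pm3$. Only three patterns are possible (Proposition \ref{tri}). They produce effective divisors, which allow us to run the minimal model program. For related arguments with $(-1)$-curves see \cite{HK3}. The use of $K+\frac12D$ in Section \ref{rat} is borrowed from \cite{Pa2}.

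\section{Preliminaries}

Let $\pi\colon S'\to S$ be the minimal resolution. Then $p_g(S')=h^1(\mathcal O_{S'})=0$. Hence $\Cl(S)=H^2(S^0;\Z)$, a group of rank one whose torsion is isomorphic to $H_1(S^0;\Z)$. The singular points are $x_1,\dots,x_4$, and a subscript $i$ refers to $x_i$.

\subsection{Cyclic singularities}
Write $\pi^*K_S=K_{S'}+\sum_x\Delta_x$. For $x=\frac1p(1,q)=[n_1,\dots,n_\ell]$, let $0<q'<p$ be the inverse of $q$ modulo $p$, and put
\[
\kappa=\sum_j(n_j-2),\qquad\theta=\frac{q+q'+2}p,\qquad\mu=\ell+\Delta_x^2 .
\]
We have the standard formulas (see \cite[Section 3]{HK3})
\begin{equation}\label{K2}
-\Delta_x^2=\kappa-2+\theta,\qquad K_S^2=9-\sum_i\mu_i .
\end{equation}
A Du Val point has $\mu=\ell=p-1$. At any other point the coefficients of $\Delta_x$ lie in $(0,1)$, and $4/p\le\theta<2$, $\mu<\ell$ and $p\ge2\ell+1$. Such a point has $p\ge3\ell-1$ unless it is $[2^{\ell-1},3]$. For $x=[2^{a-1},n,2^{b-1}]$,
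\begin{equation}\label{one}
p=a+b+(n-2)ab,\qquad-\Delta_x^2=(n-2)^2ab/p .
\end{equation}

By \eqref{K2}, $\mu$ is an integer exactly when $p\mid(q+1)^2$. This means that $x$ is a \emph{T-singularity}
\[
T_d(n)=\tfrac1{dn^2}(1,dna-1),\qquad\gcd(a,n)=1,
\]
and then $\mu=d-1$ and $K_S$ has index $n$ at $x$ \cite{KSB,HP}. Here $T_d(1)=A_{d-1}$, and $T_1(n)$, $n\geq 2$, is a \emph{Wahl} singularity. Since T-singularities have $\Q$-Gorenstein smoothings, they contribute no correction term to Riemann--Roch for divisors that are locally multiples of $K_S$. The non-T-singularities of order at most $7$ are
\begin{equation}\label{small}
\begin{array}{c|ccccccc}
x&[3]&[5]&[2,3]&[6]&[7]&[2,4]&[2,2,3]\\\hline
\mu&2/3&-4/5&8/5&-5/3&-18/7&6/7&18/7
\end{array}
\end{equation}

The \emph{dual} of $x$ is $\frac1p(1,p-q)=[m_1,\dots,m_t]$. It satisfies $t=\kappa+1$ and $\sum(m_j-2)=\ell-1$. By \eqref{K2}, its invariant $\mu^*$ is given by $\mu+\mu^*=4-4/p$.

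\subsection{Examples}
The first construction is the one by descendants with elliptic boundary of Palka and Pe\l ka \cite{PP}.

\begin{example}\label{ex1}
There are rational elliptic surfaces with a section and singular fibers $(I_6,I_3,I_2,I_1)$, $(I_4,I_4,I_2,I_2)$ and $(I_3,I_3,I_3,I_3)$ \cite{Be}. Choose a fiber $I_d$ such that the components of the other three fibers missing the section form $R_d$. Contract $R_d$, the section, and then $d-1$ components of $I_d$. We get a surface of Picard number one with a nodal anticanonical curve $B$ in its smooth locus, and $B^2=d$.

Blow up the node with weights $(a,b)$ along its branches. Then $B^2$ becomes $d-(a+b)^2/ab=-p/ab$. The resolved chain around $B$ is that of the fan with rays $(a,b)$, $(0,1)$, $(-b,a+(2-d)b)$, so $B$ contracts to $\frac1p(a,b)$. This realizes the types in Theorem \ref{main}(1). The image of the exceptional curve is anticanonical, and its square is $d/p$.
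\end{example}

\begin{lemma}\label{rec}
Suppose that $1\le d\le3$ and $q+q'+2\equiv d\pmod p$, or that $d=4$ and $\mu=4-4/p$. Then $\frac1p(1,q)=\frac1p(a,b)$ with $a,b$ as in Theorem \ref{main}\textup{(1)}, and $\mu=d-d/p$.
\end{lemma}

\begin{proof}
Let $d\le3$ and $\omega^2+(2-d)\omega+1=0$. The ideal $(p,\omega-q)$ of the principal ideal domain $\Z[\omega]$ has quotient $\Z/p$. After multiplying by a unit, it has a generator $a-b\omega$ with $a,b>0$. Then $a,b$ are coprime, $p=(a+b)^2-dab$ and $a\equiv qb\pmod p$.

If $d=4$, then $\mu^*=0$, so the dual is a Wahl singularity. Thus $p=r^2$ and $q\equiv1+rs$ with $\gcd(r,s)=1$. Take $b>0$ with $bs\equiv1\pmod r$, and $a=b+r$. The value of $\mu$ follows from Example \ref{ex1} and \eqref{K2}.
\end{proof}

The second construction uses an Enriques involution of the kind studied in \cite{Kon,HS}.

\begin{example}\label{ex2}
The elliptic K3 surface $y^2=x(x-1)(x-s^4)$ has fibers $I_8$ at $s=0,\infty$ and $I_2$ at $s^4=1$. The $2$-torsion section $P=(0,0)$ meets the identity component of each $I_2$ and the opposite component of each $I_8$. The involution $s\mapsto-s$ preserves every component of both $I_8$'s, so its composite with translation by $P$ is free.

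The quotient is an Enriques surface with two double fibers $I_4$ and two fibers $I_2$. The zero section gives a $(-2)$-curve $C$ meeting just one component of each of them. Let $\Theta$ be the component met in one $I_4$. Blow up $n-1$ times, always at the same end of $\Theta$ in this cycle, and let $E$ be the last exceptional curve. Contract $C$, the cycle except for $E$, and the components of the other three fibers that miss $C$. This gives the type in Theorem \ref{main}(2), and $K_S\equiv(n-1)E$ is ample.
\end{example}

\subsection{Conditions from algebraic geometry}
For a surface $U$ with quotient singularities, let $\eo(U)=e(U)-\sum_x(1-1/|G_x|)$, where $G_x$ is the local fundamental group.

\begin{theorem}[Logarithmic BMY inequality \cite{La}; see also {\cite[Section 2]{Pa1}}]\label{bmy}
Let $Y$ be a projective surface with quotient singularities and $B$ a reduced divisor. If $(Y,B)$ is log canonical and a multiple of $K_Y+B$ is effective, then $(K_Y+B)^2\le3\eo(Y\setminus B)$.
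\end{theorem}

In particular, if $K_S$ is nef, then
\begin{equation}\label{BMY}
K_S^2\le3\Big(\sum_{i=1}^4\frac1{p_i}-1\Big).
\end{equation}
If $K_S$ is ample, we also have the familiar consequence
\begin{equation}\label{pos}
\eo(S\setminus\Gamma)\ge0\quad\text{for every curve }\Gamma\subset S .
\end{equation}
To see this, make the preimage of $\Gamma$ a normal crossing boundary and run the log minimal model program. A contracted curve outside the boundary meets it, and by adjunction its open part is an affine line through at most one singular point. So $\eo$ of the complement does not increase, and Theorem \ref{bmy} applies to the minimal model.

\subsubsection{Split sets}
Call a set $Z$ of singular points \emph{split} if there is a Weil divisor $\tau\equiv0$ such that $K_S-\tau$ is Cartier at $Z$ and $\tau$ is Cartier elsewhere. Adding or deleting Du Val points does not affect this property.

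For a split set $Z$ of non-Du Val points, possibly empty, let $V\to S$ be the minimal resolution of the points outside $Z$. Then $K_V$ has integral degree on every curve.

\begin{lemma}\label{eff}
If $Z\ne\emptyset$, then $K_V-\tau$ is effective. In particular $-K_S$ is not ample.
\end{lemma}

\begin{proof}
The divisor $\tau'=\pi^*\tau-\sum_{x\in Z}\Delta_x$ is integral and $\tau'\cdot(\tau'-K_{S'})=0$. So $\chi(\tau')=1$. Since $\tau\equiv0$ is not Cartier, $\tau'$ is not effective. Hence $K_{S'}-\tau'$ is effective.
\end{proof}

\subsubsection{Curves of self-intersection $-1$}\label{minus}
Assume that $K_S$ is ample. Let $D\subset V$ be the reduced exceptional divisor over the non-Du Val points. We call the other exceptional curves of $V\to S$ \emph{Du Val curves}. By a $(-1)$-curve we always mean one in the smooth locus. A \emph{bridge} is a $(-1)$-curve $E$ with $E\cdot D=2$ that misses the Du Val curves.

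\begin{lemma}\label{bridge}
Let $D_x\subset D$ be the chain over $x$, and suppose that $\varepsilon:=\eo(S\setminus\{x\})<1$. If $E$ is a bridge with $E\cdot D_x=2$, then $D_x+E$ is a cycle with at most two chains attached, called \emph{tails}, and
\[
K_S^2+1-\theta+\sum_{\text{tails }T}\ind(T)\le3\varepsilon .
\]
Here $\ind(T)=1/[a_1,\dots,a_k]$ for a tail $[a_1,\dots,a_k]$ read from its free end. If there are two disjoint such bridges, then $K_S^2+2-\theta\le3\varepsilon$.
\end{lemma}

\begin{proof}
By \eqref{pos}, $E$ meets $D_x$ in two distinct points, so $e(E\setminus D_x)=0$. On the resolution of $x$ alone, $(K+D_x)^2=K_S^2-\theta$. Adding a bridge to the boundary raises this square by $1$, and contracting a tail $T$ raises it by $\ind(T)$. Apply Theorem \ref{bmy}.
\end{proof}

For a composite $V\to V_0$ of contractions of $(-1)$-curves, let $E_1,\dots,E_r$ be the total transforms of the exceptional curves, in the order of blowing up.

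\begin{lemma}\label{mmp}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item We have $D\cdot E_i\ge1$, and $D\cdot E_i\ge2$ if the $i$-th exceptional curve is not in $D$.
\item Let $Q$ be zero or a cycle as in Lemma \ref{bridge}, and let $T$ be the part of $D$ outside $Q$. Suppose that $L=K_V+Q$ is pseudo-effective. Then there is such a contraction, away from $Q$, with $L=L_0+\sum E_i$ and $L_0$ nef. Any $(-1)$-curve disjoint from $Q$ can be contracted first. Moreover,
\begin{equation}\label{count}
L\cdot(L+T)=L_0\cdot(L+T)+\sum_i(D\cdot E_i-1),
\end{equation}
and $L_0\cdot(L+T)$ is a positive integer unless $L_0\equiv0$.
\item Suppose further that $L\cdot(L+T)\le2$, that $L$ is not nef, and that no bridge is disjoint from $Q$. Then $L\cdot(L+T)=2$, and
\[
L\equiv E,\qquad L\equiv2E+A\qquad\text{or}\qquad L\equiv4E+2A+C,
\]
with $L^2=-1,-2,-3$ respectively. Here $E$ is a $(-1)$-curve. In the last two cases $E\cdot D=2$, the curve $A$ is the only Du Val curve meeting $E$, and $E\cdot A=1$. In the last case $C$ is a $(-3)$-curve forming a connected component of $D$, and $E\cdot C=1$.
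\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K_V+\Delta$ be the pull-back of $K_S$. Since $E_i$ contains a $(-1)$-curve, $(K_V+\Delta)\cdot E_i>0$. So the image of $\Delta$ has multiplicity greater than $1$ at the $i$-th center, and the image of $D$ has multiplicity $\nu_i\ge2$ there. Finally, $D\cdot E_i$ is $\nu_i-1$ or $\nu_i$ according as the $i$-th exceptional curve is in $D$ or not.

(2) The divisor $L$ is trivial on the components of $Q$. So a curve with negative $L$-degree has negative square and negative $K_V$-degree, and it is a $(-1)$-curve on the minimal resolution. Its $K_V$-degree is an integer, so it avoids $Z$, and then also $Q$. Contract it and repeat. Formula \eqref{count} follows from $L\cdot E_i=-1$. The last assertion holds because $L+T$ is big.

(3) Put $E=E_r$. Suppose that $D\cdot E=3$. All other terms of \eqref{count} vanish, so $L_0\equiv0$ and the other exceptional curves lie in $D$. As $D$ contains no $(-1)$-curve, each center lies on the preceding exceptional curve. If $r\ge2$, then $E_{r-1}=C+E$ with $C^2=-2$ and $D\cdot C=1-3=-2$. So the $(-2)$-curve $C$ is a connected component of $D$, which is absurd. Hence $L\equiv E$.

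Otherwise $D\cdot E=2$ and $E$ meets a Du Val curve $A$. We may contract $A$ next, so that $E_{r-1}=A+E$. Again the remaining terms vanish and the remaining exceptional curves lie in $D$. Suppose that $r\ge3$. The preceding exceptional curve $C$ is disjoint from $A$, so $E_{r-2}=C+A+2E$ and $C^2=-3=D\cdot C$. Thus $C$ is a connected component of $D$. A fourth exceptional curve would lie in $D$ and meet $A$ or $C$, which is impossible.
\end{proof}

\subsection{Conditions from smooth 4-manifolds}\label{don}
We recall the construction of \cite{JPP1,JPP2}, in a form that needs no hypothesis on $H_1(S^0;\Z)$.

A cyclic singularity with dual $[m_1,\dots,m_t]$ has a toric compactification whose curves at infinity lie in the smooth locus and have squares $1,1-m_1,-m_2,\dots,-m_t$ (compare \cite{Li}). Remove a cone neighborhood of the singular point and blow down the $(+1)$-sphere smoothly. We get the linear plumbing $X$ with weights $-m_1,\dots,-m_t$. It inherits a spin$^c$ structure with first Chern class $K$, which takes the values $m_1,m_2-2,\dots,m_t-2$ on the spheres of the plumbing. The resolved toric surface has $K^2=9-\ell-t$, so this class on $X$ has square $-(t+\mu)$.

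Let $M$ be the complement in $S$ of cone neighborhoods of the $x_i$, and let $W=M\cup\bigcup_i(-X_i)$. This closed smooth manifold is positive definite, of rank $N=1+\sum t_i$. By Donaldson's theorem \cite{Do}, which holds for any fundamental group, $H^2(W;\Z)/\mathrm{Tors}$ is the standard lattice $\Z^N$.

The spheres of $-X_i$ give vectors $v_{i,j}$ with $v_{i,j}^2=m_{i,j}$ and $v_{i,j}\cdot v_{i,j+1}=-1$. They span mutually orthogonal sublattices $\Lambda_i$ of determinant $p_i$, whose sum $\Lambda$ has corank one. Along the boundary, the spin$^c$ structures on $M$ and $X_i$ come from the same complex structure, so they glue. We obtain a vector $c\in\Z^N$ with odd entries and
\begin{equation}\label{cv}
c\cdot v_{i,1}=m_{i,1},\qquad c\cdot v_{i,j}=m_{i,j}-2\quad(j\ge2).
\end{equation}
Its projections to $\Lambda_i\otimes\Q$ and to $\Lambda^\perp\otimes\Q$ have squares $t_i+\mu_i$ and $K_S^2$. So \eqref{K2} gives $c^2=N+8$. The Gram determinant of $c$ and the $v_{i,j}$ shows that
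\begin{equation}\label{sq}
p_1p_2p_3p_4K_S^2\ \text{ is a square.}
\end{equation}

\begin{lemma}\label{lat}\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If the projection of $c$ to $\bigoplus_{x_i\in Z}\Lambda_i\otimes\Q$ lies in $\Z^N$, then $Z$ is split.
\item For $B\in\Cl(S)$, twist the above spin$^c$ structure on $M$ by $-B$. If every extension of it to $W$ has $c_1^2\ge N+8$, then $B$ or $K_S-B$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift the projection to $H^2(W;\Z)$ and restrict it to $M$. The result is a torsion class. It agrees with $K_S$ on the links of $Z$ and vanishes on the other links.

(2) On a negative definite linear plumbing, the maximum of $c_1^2+b_2$ over the extensions of a given spin$^c$ structure on the boundary is four times its correction term \cite[Corollary 1.5]{OS2}. Correction terms change sign with the orientation \cite{OS1}. Choose maximizing extensions over the resolution chains and over the $X_i$. They give a divisor $B'$ on $S'$ with $\pi_*B'\sim B$, and an extension to $W$, such that
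\[
8\chi(B')=(K_{S'}-2B')^2-\sigma(S')=c_1^2-N\ge8 .
\]
Hence $B'$ or $K_{S'}-B'$ is effective.
\end{proof}

\section{Main Results}

\subsection{Division into three cases}
The following proposition makes no assumption on $K_S$.

\begin{proposition}\label{tri}
After renumbering, one of the following holds, with $\delta$ a non-negative integer.
\begin{enumerate}[label=\textup{Case (\Alph*)},leftmargin=2cm]
\item The set $\{x_1,x_2,x_3\}$ is split, $x_i=T_{d_i}(n_i)$ for $i\le3$, and $K_S^2=d\delta^2/p_4$, where
\[
(d_1,d_2,d_3;d)=(2,3,6;1),\ (2,4,4;2),\ (3,3,3;3)\ \text{or}\ (2,2,4;4).
\]
If $d=1$, these three points are Du Val.
\item The point $x_4$ is a Wahl singularity, and $\{x_4\}$ is split.
\item The set $\{x_1,x_2,x_3\}$ is split and contains a non-Du Val point. Moreover $\mu_1+\mu_2+\mu_3=8$, the product $p_1p_2p_3$ is a square, and $K_S^2=\delta^2/p_4$.
\end{enumerate}
\end{proposition}

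\begin{proof}
For $a\in I_i:=\{0,\dots,t_i\}$, put $u_{i,a}=v_{i,1}+\dots+v_{i,a}$. By \eqref{cv}, $c\cdot u_{i,a}=u_{i,a}^2$. Hence all the vectors
\[
c(\mathbf a)=c-2\sum_iu_{i,a_i},\qquad\mathbf a\in I:=I_1\times I_2\times I_3\times I_4,
\]
have square $N+8$. Each has one entry $\pm3$, and all its other entries are $\pm1$. So the sets $\Omega_k=\{\mathbf a:|c_k(\mathbf a)|=3\}$ partition $I$.

The coordinate $c_k$ is a sum of functions of the single variables $a_i$. Its \emph{support} is the set of $i$ on which it depends. Call it \emph{active} if $\Omega_k\ne\emptyset$. A non-constant summand varies by at least $2$. So supports have at most three elements, and a coordinate whose support has at least two elements is active. Let $P_i$ be the set of coordinates with support $\{i\}$.

\smallskip
\emph{Step 1: some index, say $4$, is in the support of no active coordinate.}
Then $\Lambda_4\subset\Z^{P_4}$, and the other $\Lambda_i$ lie in the complementary coordinate sublattice, which contains the entry $\pm3$ of $c$. Exactly one of these two inclusions has finite index.

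If it is the first, then $\mu_4=0$, and Lemma \ref{lat}(1) gives Case (B). If it is the second, then $\{x_1,x_2,x_3\}$ is split, $\mu_1+\mu_2+\mu_3=8$, and $p_1p_2p_3$ is a square. Also $p_4K_S^2$ is a Gram determinant of $|P_4|$ vectors in $\Z^{P_4}$, so it is the square of an integer. This is Case (C), unless the three points are Du Val. Then their orders have sum $11$ and square product, so they are $2,3,6$, and we have Case (A) with $d=1$.

From now on, every index is in the support of an active coordinate.

\smallskip
\emph{Step 2: some support has three elements.}
We may write $c_1=s_1+s_2+s_3$ with surjections $s_i\colon I_i\to\{\pm1\}$, so that $\Omega_1=\{s_1=s_2=s_3\}$. By disjointness, the support of any other active coordinate contains two of $1,2,3$. So an active coordinate involving $4$ may be taken to be $c_2=s_1'+s_2'+s_4$. Disjointness says that $s_1=s_2$ implies $s_1'=-s_2'$. This forces $(s_1',s_2')=\pm(s_1,-s_2)$. After changing signs, $c_2=s_1-s_2+s_4$.

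The set $\Omega_1\cup\Omega_2$ projects onto $I_1\times I_2$, so no active coordinate has support $\{1,2\}$. Thus all active coordinates have supports of size three. Comparing with $c_1$ and $c_2$ as above, each further one is, up to sign, one of
\[
s_1+s_2-s_3,\qquad s_1-s_2-s_4,\qquad s_1-s_3-s_4,\qquad s_2-s_3+s_4 .
\]
To partition the $16$ sign patterns we must take the first two or the last two. So $(c_1,\dots,c_4)=\sum s_iw_i$ for primitive orthogonal vectors $w_i\in\Z^4$, whose squares $d_i$ are $(4,4,2,2)$ or $(3,3,3,3)$.

All other supports have at most one element, so $\Lambda_i\subset\Z w_i\oplus\Z^{P_i}$. At least three of these inclusions have finite index; renumber so that they are those with $i\le3$. For these $i$, the projection of $c$ to $\Lambda_i\otimes\Q$ is integral, of square $d_i+t_i-1$. So $\mu_i=d_i-1$, and $\{x_1,x_2,x_3\}$ is split. The lattice $\Lambda'=(\Lambda_1+\Lambda_2+\Lambda_3)^\perp$ has determinant $d=d_4$. It contains $\Lambda_4$ and the projection of $c$, so $p_4K_S^2=d\delta^2$. This is Case (A).

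\smallskip
\emph{Step 3: all supports have at most two elements.}
We show that this is impossible. Let $\Omega_{ij}$ be the union of the $\Omega_k$ with support $\{i,j\}$. Its indicator function is $1$ minus the sum of the other indicators, so it has the form $f(a_i)+g(a_j)$. As it takes only the values $0$ and $1$, it depends on at most one variable.

The non-empty $\Omega_{ij}$ and the remaining non-empty $\Omega_k$ therefore partition $I$ into at least two sets, each defined by one variable. Being disjoint, they are defined by the same variable, say $a_4$. Hence $\Omega_{j4}=\{a_4\in U_j\}$ for disjoint non-empty sets $U_1,U_2,U_3\subset I_4$.

Let $y_j(a)$ be the part of $u_{4,a}$ in the coordinates with support $\{j,4\}$. If $a_4\notin U_j$, each such coordinate takes exactly the values $\pm1$ as $a_j$ varies. So $y_j(a)$ has a constant value $y_j^0$ for $a\notin U_j$. For $a\in U_j$, the vector $y_j(a)-y_j^0$ is non-zero and orthogonal to $\Lambda_j$. No unit vector in these coordinates is orthogonal to $\Lambda_j$, so this difference has square at least $2$.

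Choose $a<b<e$ in $I_4$, one from each $U_j$. The plumbing form gives
\[
(u_{4,b}-u_{4,a})\cdot(u_{4,b}-u_{4,e})=1 .
\]
The coordinates with support $\{j,4\}$ contribute at least $2$ if $b\in U_j$, and $0$ otherwise. A coordinate in $P_4$ equals $\pm1$ at $a,b,e$, so its contribution is non-negative. This is a contradiction.
\end{proof}

\subsection{Three Du Val points}
In this subsection we assume Case (A) with $x_1+x_2+x_3=R_d$ and $K_S\not\equiv0$. If $\delta=1$, then \eqref{K2} and Lemma \ref{rec} show that the type of $S$ is in Theorem \ref{main}(1). Let $G\subset\Cl(S)$ be the group of classes that are Cartier at $x_1,x_2,x_3$.

\begin{lemma}\label{G}
For each $B\in G$, either $B$ or $K_S-B$ is effective. If $G$ is torsion-free, then $K_S=\pm\delta H$ for a generator $H$ of $G$.
\end{lemma}

\begin{proof}
For $i\le3$, the lattice $\Lambda_i$ is generated by one vector $v_i$ of square $p_i$. These three vectors involve only three coordinates if $d=1$, and only four otherwise. An extension $c'$ as in Lemma \ref{lat}(2) has $c'\cdot v_i\equiv p_i\pmod{2p_i}$. So its part in these coordinates has square at least $p_1+p_2+p_3\ge8$. Some entry of $c'$ is therefore not $\pm1$, and Lemma \ref{lat}(2) applies.

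Since $\Cl(S)=H^2(W;\Z)/\Lambda$, the group $G$ maps onto $\Lambda'/\Lambda_4$ with finite kernel, where $\Lambda'=(\Lambda_1+\Lambda_2+\Lambda_3)^\perp$. If $G=\Z H$, then $d=\det\Lambda'=p_4H^2$. This gives the second assertion.
\end{proof}

\begin{proposition}\label{dP}
If $-K_S$ is ample, then the type of $S$ is in Theorem \ref{main}\textup{(1)}.
\end{proposition}

\begin{proof}
Proposition \ref{tri} and Lemma \ref{eff} show that the assumption of this subsection holds. By Lemma \ref{G}, the group $G$ has no torsion, so $-K_S=\delta H$ with $H$ ample. Taking $B=-H$ shows that $\delta=1$.
\end{proof}

\subsection{Reduction when $K_S$ is ample}
From here through Section \ref{last}, $K_S$ is ample.

\begin{lemma}\label{red}
Either the type of $S$ is in Theorem \ref{main}\textup{(1)}, or one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Three of the points form a split set of type $2A_1+T_4(n)$, $2A_1+T_1(n)$ or $A_1+A_2+T_1(n)$. The first of these arises in Case \textup{(A)}.
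\item The type is $A_1+[3]+T_1(n)+x$, and the Wahl point $T_1(n)$ is split.
\item Case \textup{(C)} holds, $x_4=[3]$ and $K_S^2=1/3$. The other points are $A_1+[4]+T_8(n)$ with $n\le2$, or $A_1+A_2+T_6(n)$ with $n\ge2$, or $A_1+[3]+x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Sigma=1/p_1+1/p_2+1/p_3$.

\emph{Case (A).} By \eqref{BMY}, $\Sigma\ge1+(d\delta^2-3)/3p_4$. For $d=2,3$ this is at least $5/6$, whereas a non-Du Val point among $x_1,x_2,x_3$ gives $\Sigma\le13/16$. So for $d\le3$ these points form $R_d$. Then $\Sigma=1$ and $\delta=1$. For $d=4$ we get $\Sigma>1$, which forces $2A_1+T_4(n)$.

In the other two cases we order the points so that $p_1\le p_2\le p_3$.

\emph{Case (B).} Here $0<K_S^2\le3(\Sigma-3/4)$. If $(p_1,p_2)$ is $(2,2)$ or $(2,3)$, we get (i) or (ii). Otherwise $K_S^2\le3/p_3$, and $(p_1,p_2,p_3)$ is one of
\[
(2,4,p_3),\quad(2,5,\le19),\quad(2,6,\le11),\quad(2,7,\le9),\quad(3,3,\le11),\quad(3,4,\le5).
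\]
Suppose that $x_1,x_2$ are T-singularities. Then $d:=p_3K_S^2\in\{1,2,3\}$. Lemma \ref{rec} gives $\mu_3=d-d/p_3$, so $\mu_1+\mu_2=9-d$. This leaves $A_1+A_5$ with $d=3$ and $A_1+A_6$ with $d=2$. Both violate \eqref{BMY}.

Otherwise \eqref{small} gives $\mu_1+\mu_2\le11/3$, so $\mu_3>4$ and $p_3\ge6$. It follows that $\mu_1+\mu_2\le25/7$ and $K_S^2\le3/p_3-3/20$. Hence $\mu_3>5$ and $\ell_3\ge6$.

If $x_3$ is Du Val, then $K_S^2<1/3$ and $K_S^2\equiv-\mu_1-\mu_2\pmod1$. By \eqref{small}, $x_2=[2,4]$ and $K_S^2=1/7$, whereas \eqref{BMY} gives $K_S^2\le3/28$. If $x_3$ is not Du Val, then $p_3\ge13$. So $(p_1,p_2)=(2,5)$, $K_S^2<1/10$ and $\mu_3>6$. Thus $x_3=[2^{\ell-1},3]$ with $7\le\ell\le9$. But then $K_S^2$ is congruent modulo $1$ to $\frac25+\frac\ell{2\ell+1}$ or $\frac45+\frac\ell{2\ell+1}$, and both have fractional part greater than $1/4$.

\emph{Case (C).} Since $\mu_4=1-K_S^2<1$, we have $p_4\ge3$. So
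\begin{equation}\label{C}
\Sigma\ge1+(\delta^2-3)/3p_4\ge7/9 .
\end{equation}
If $x_1,x_2$ are T-singularities, then so is $x_3$. Their parameters $d_i$ have sum $11$ and square product, so they are $(1,1,9)$, $(1,5,5)$, $(1,2,8)$ or $(2,3,6)$ in some order. Now \eqref{C} leaves the first two triples in (iii).

Suppose that $x_1$ or $x_2$ is not a T-singularity, and that $(p_1,p_2)\ne(2,3)$. By \eqref{small}, $\mu_3\ge13/3$ is not an integer, so $p_3\ge11$. Then \eqref{C} forces $(p_1,p_2)=(2,5)$ and $p_3\le12$. But now $\mu_3\ge27/5$ gives $p_3\ge13$. So the only other triple is $A_1+[3]+x$. There $\mu_3=19/3$, so $p_3\ge15$. As $6p_3$ is a square, $p_3\ge24$.

For all three triples $\Sigma\le7/8$. So \eqref{C} gives $\delta=1$ and $p_4\le5$. Since $\mu_4=1-1/p_4$, we get $x_4=[3]$.
\end{proof}

\subsection{Results for (i)}
Let $x=\frac1p(1,q)$ be the fourth point. Symbols without a subscript refer to $x$. Let $\mu_0$ be the sum of $\mu$ over the given triple. In the three cases, $\mu_0=5,2,3$, and $\varepsilon=\eo(S\setminus\{x\})$ equals $1/4n^2$, $1/n^2$, $1/n^2-1/6$. So $\varepsilon\le1/4$ and
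\begin{equation}\label{eps}
K_S^2\le3\varepsilon+3/p .
\end{equation}
By \eqref{sq}, $pK_S^2$ is a square if $\mu_0\ne3$, and $6pK_S^2$ is a square if $\mu_0=3$.

If $x$ is Du Val, then $K_S^2=10-\mu_0-p$, and \eqref{eps} forces $K_S^2=1$. So $p=4,7,6$ respectively. The conditions above leave only $2A_1+2A_3$, which is in Theorem \ref{main}(1).

We therefore assume that $x$ is not Du Val. Let $Z$ be the set of non-Du Val points of the triple, so that $D$ is the chain of $x$. Put $\lambda=K_V\cdot(K_V+D)$. Then
\begin{equation}\label{lam}
K_S^2=\lambda-2+\theta,\qquad K_V^2=\lambda-\kappa=9-\mu_0-\ell .
\end{equation}
Since $4/p\le\theta<2$, inequality \eqref{eps} gives $\lambda\in\{1,2\}$. By Lemma \ref{bridge}, no two bridges are disjoint, and if a bridge exists, then
\begin{equation}\label{tails}
\lambda=1\qquad\text{and}\qquad\sum_{\text{tails }T}\ind(T)\le3\varepsilon\le\frac34 .
\end{equation}

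\begin{lemma}\label{chain}
Suppose that $\lambda=2$. Then at most one end entry of $x$ is $2$, and neither is $2$ if $\kappa\le6$. If $\kappa\le4$, then $\mu_0\ne3$ and $x$ is one of
\[
[4,2^k,3],\quad[4,2^k,4],\quad[5,2^k,3],\quad[3,3,2^k,3,3],\quad[4,2^a,3,2^b,3].
\]
For $\mu_0=5$, the corresponding values of $pK_S^2$ are $24$, $34$, $34$, $84$, and $54,64,64,54$ for $a=0,1,2,3$. For $\mu_0=2$, the first two values are $39$ and $52$.
\end{lemma}

\begin{proof}
By \eqref{eps} and \eqref{lam}, we have $pK_S^2=q+q'+2$, $q+q'-1\le3\varepsilon p$ and $\ell=\kappa+7-\mu_0\ge\kappa+2$. Write $p=n_\ell q'-r$, where $r$ is the determinant of $[n_1,\dots,n_{\ell-2}]$. Then $r\ge\ell-1\ge\kappa+1\ge n_\ell-1$. Equality holds throughout only for $[2^{\ell-1},\ell]$, which has $q+q'-1=p$. So $r\ge n_\ell$, that is, $(q'-1)/p\ge1/n_\ell$. Therefore
\begin{equation}\label{star}
\frac1{[n_1,\dots,n_\ell]}+\frac1{n_\ell}\le3\varepsilon\le\frac34,
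\end{equation}
and the same holds for the reversed chain. Truncating the continued fraction strictly lowers the first term.

Suppose that $n_1=2$. Then $n_\ell\ge5$. If also $\kappa\le6$, then $n_2+n_\ell\le10$. Truncating after $n_2$ leaves only $(n_2,n_\ell)=(3,7)$ and $(4,6)$. In both cases $n_3=2$, and the left side of \eqref{star} exceeds $\frac58+\frac17$ or $\frac7{12}+\frac16$. This is impossible.

Let $\kappa\le4$. Both ends are between $3$ and $5$, so \eqref{star} excludes $\mu_0=3$, where $3\varepsilon\le1/4$. If both ends are $3$, then by \eqref{star} the chain begins with neither $3,2,2$ nor $3,2,3$ from either end. This leaves $[3,3,2^k,3,3]$. The other ends give the rest of the list. The values follow by computing $q+q'+2$.
\end{proof}

\subsubsection{The pseudo-effective case}

\begin{proposition}\label{psef}
If $K_V$ is pseudo-effective, then the type of $S$ is in Theorem \ref{main}\textup{(1)} or \textup{(2)}, or is one of Nos.~$1$--$3$.
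\end{proposition}

\begin{proof}
We apply Lemma \ref{mmp} with $Q=0$. If $\lambda=2$, there is no bridge. Since $D$ is connected, the third possibility in Lemma \ref{mmp}(3) does not occur. So $K_V$ is nef, or $K_V\equiv E$, or $K_V\equiv2E+A$. Hence either $\kappa\le3$, or $\kappa=4$ and all $n_j$ are even. By Lemma \ref{chain}, $pK_S^2\in\{24,34,39,52\}$ is not a square. Thus $\lambda=1$.

Suppose that $K_V$ is nef. Then $K_V^2=0$ and $\kappa=1$. So $x=[2^{a-1},3,2^{b-1}]$ with $a+b=10-\mu_0$, and $pK_S^2=ab$ by \eqref{one}. Squareness leaves $\{a,b\}=\{4,1\}$, $\{4,4\}$, $\{6,1\}$ for $\mu_0=5,2,3$. In each case \eqref{eps} gives $n\le2$. We get Nos.~1--3, or $R_4+[2^3,3]$, which has $\delta=1$.

Suppose that $K_V$ is not nef. By \eqref{count}, $K_{V_0}\equiv0$ and exactly one exceptional curve $E$ of $V\to V_0$ lies outside $D$. It is a bridge, because a Du Val curve meeting it would also be contracted. Every center is a double point of the image of $D$. Contracting step by step from the nodal curve $D+E$, we see that all the blow-ups are at nodes of the cycle.

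The image $D_0$ of $D$ is thus a cycle of $k\ge1$ curves with the same tails, and all its components are $K_{V_0}$-trivial. So the cycle has square $0$, and the tails consist of $(-2)$-curves. There is a tail, since $K_{V_0}+D_0$ is big. A tail $[2^a]$ has $\ind=a/(a+1)$. By \eqref{tails} there is exactly one tail, $a\le3$ and $\varepsilon\ge1/6$. In particular $\mu_0\ne3$.

Since $D$ is a chain, $E$ meets the component carrying the tail. So all $r$ centers lie on the same branch of that component, and $K_S\equiv rE$. The intersection matrix of $D_0$, and hence that of $D+E$, has determinant $\pm ka$. Therefore $pK_S^2=r^2ka$, and $ka$ is a square. From $K_V^2=-r$ and $\ell=k+a+r-1$ we get $k+a=10-\mu_0\in\{5,8\}$. As $a\le3$, the only solution is $\mu_0=5$ and $(k,a)=(4,1)$.

The triple is $R_4$ because $\varepsilon\ge1/6$, and $x=[2,r+2,2,2,3,2^{r-1}]$. For $r=1$ we have $\delta=1$. For $r\ge2$ this is Theorem \ref{main}(2).
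\end{proof}

\subsubsection{The rational case}\label{rat}
Suppose that $K_V$ is not pseudo-effective. By Lemma \ref{eff}, the triple is $R_4$ and $V=S'$ is rational.

In Step 2 of Proposition \ref{tri}, the sum of the three vectors $w_i$ of squares $2,2,4$ is divisible by $2$. Half of it restricts to a torsion class on $M$ which has order two on the links of $R_4$ and vanishes on the fourth link. So the sum of the two $A_1$-curves and the two ends of the $A_3$-chain has even degree on every curve.

If a $(-1)$-curve keeps a negative square after disjoint chains of $(-2)$-curves are contracted, it meets them at most once, and only in an end component. Consequently:
\begin{itemize}
\item[($*$)] A $(-1)$-curve that keeps a negative square after the Du Val curves are contracted is disjoint from them.
\end{itemize}

\begin{lemma}\label{nob}
There is no bridge on $V$.
\end{lemma}

\begin{proof}
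Let $E$ be a bridge, so $\lambda=1$. Write $D+E=Q+T$, where $Q$ is the cycle and $T$ consists of $s\le2$ tails. By Riemann--Roch, $L=K_V+Q$ is effective. Since $L\cdot Q=0$ and $K_V\cdot(L+T)=\lambda-1=0$, we have
\[
L^2=-K_V\cdot T,\qquad L\cdot(L+T)=s .
\]
Suppose that $L$ is not nef. No bridge is disjoint from $E$, so Lemma \ref{mmp}(3) and ($*$) give $s=2$ and $K_V\cdot T=1$. The tails then contribute at least $\frac12+\frac13$ to \eqref{tails}, which is too much.

So $L$ is nef. Then $L^2=0$, and $T$ consists of $(-2)$-curves. We have $s\le1$ by \eqref{tails}, and $s\ne0$ because $L+T$ is big. Let $T=[2^a]$, and let $C$ be its component meeting $Q$. Then $L\cdot C=1$, and $L$ is trivial on the other components of $D+E$.

By log abundance, $L$ defines a fibration with fiber $F$. It is elliptic because $Q$ is vertical. Let $V\to V_0$ be the relatively minimal model, with $E$ contracted first. As $V_0$ is rational, $K_{V_0}\equiv-F/h$, where $h$ is the multiplicity of the only multiple fiber, or $h=1$ if there is none. The divisor $L$ is the pull-back of $K_{V_0}+Q_0$, where $Q_0$ is the image of $Q$. So $Q_0$ is a whole reduced fiber, and it is not multiple because $L\not\equiv0$. Thus $L\equiv(1-1/h)F$. Since $h$ divides $F\cdot C$, the equality $L\cdot C=1$ gives $h=F\cdot C=2$. Now
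\[
1=K_V\cdot(K_V+D)=-1+\sum_i(D\cdot E_i-1).
\]

By Lemma \ref{mmp}(1), a second exceptional $(-1)$-curve $E'$ would have $D\cdot E'=2$. As $L\cdot E'=0$, it would lie in the fiber containing $Q$. By ($*$) it would be a bridge disjoint from $E$, which is impossible. So all the blow-ups lie over one point. Since $E$ has coefficient one in the crepant boundary $Q$, they are all at nodes, starting with a node of the fiber $Q_0=I_k$. As in Proposition \ref{psef}, $k+a=5$. Also $K_V\cdot C=0$ gives $\sum E_i\cdot C=1$, so $E_1\cdot C=1$.

Blow up only this node. The strict transform $Q_1\sim F-2E_1$ of $Q_0$ is the chain of $T_k(2)$. It is disjoint from the image of $T$, and the canonical class is numerically $-Q_1/2$. Contracting $Q_1$, $T$ and the Du Val curves gives a rational homology $\CP^2$ with $K\equiv0$ and type $R_4+A_a+T_k(2)$. It has
\[
\eo=-\frac34+\frac1{a+1}+\frac1{4k}<0,
\]
contrary to Theorem \ref{bmy}.
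\end{proof}

\begin{proposition}\label{ratprop}
If $K_V$ is not pseudo-effective, then $\delta=1$.
\end{proposition}

\begin{proof}
We first bound $\kappa$. We have $\chi(2K_V+D)=\lambda$ and $h^0(-K_V-D)=0$, so $2K_V+D$ is effective. Contract the Du Val curves and the maximal $(-2)$-chains at the ends of $D$. Call the result $\bar V$, and let $\bar D$ be the image of $D$.

Suppose that $\kappa\ge2$. Then $2K_{\bar V}+\bar D$ is non-negative on the components of $\bar D$. A curve on which it is negative has negative square and comes from a $(-1)$-curve $E$. This curve meets the uncontracted part of $D$ at most once, and the contracted curves at most once. By Lemma \ref{mmp}(1) it is a bridge, contrary to Lemma \ref{nob}. So $2K_{\bar V}+\bar D$ is nef, and
\begin{equation}\label{half}
0\le(2K_{\bar V}+\bar D)^2=4\lambda-\kappa-2+\sum\frac a{a+1},
\end{equation}
where the sum runs over the contracted end chains $[2^a]$.

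\emph{Suppose that $\lambda=1$.} Then $\kappa\le3$. The dual of $x$ has length $t=\kappa+1$, and its entries have sum $3t+1$. We compute $4\delta^2=pK_S^2=q+q'+2-p$ from the dual. For $t=2$ it is at most $6$. For $[\alpha+1,b,\beta+1]$ it is $b(\alpha\beta-1)-\alpha-\beta+2\le12$. For $[\alpha+1,b,e,\beta+1]$ it is
\[
(be-1)(\alpha\beta-1)-\alpha b-\beta e+3,\qquad\text{where }\alpha+\beta+b+e=11 .
\]
This is at most $12$ if $\alpha=1$ or $\beta=1$. Otherwise it is $16$, $22$, $24$ or $28$, and $16$ occurs only for $[3,2,5,3]$ and $[3,2,2,6]$.

So if $\delta\ne1$, then $\delta=2$ and $p\in\{61,37\}$. As $p$ is prime, the components of $D$ span a primitive sublattice of the free group $\operatorname{Pic}(V)$. Hence $G$ is torsion-free. By Lemma \ref{G}, $K_S=2H$ with $H$ effective. This contradicts $h^0(K_S)=p_g(S')=0$.

\emph{Suppose that $\lambda=2$.} By Lemma \ref{chain} and \eqref{half}, $\kappa\le6$, so both end entries of $x$ are at least $3$. Then $P=3K_V+D$ is non-negative on the components of $D$. If $P$ were not nef, the cone theorem on $\bar V$, whose Picard number is at least three, would give a $(-1)$-curve $E$ as in ($*$) with $D\cdot E\le2$. This would be a bridge. So $P$ is nef, and $P^2=16-4\kappa\ge0$. By Lemma \ref{chain} and squareness,
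\[
x=[4,2,3,2,2,3]\qquad\text{or}\qquad x=[4,2,2,3,2,3].
\]

Now $P^2=0$ and $K_V\cdot P=-2$, so $|P|$ is a $\mathbb P^1$-fibration. The last component of $D$ is a section. The vertical exceptional curves of $V\to S$ are eight $(-2)$-curves, forming five chains. Every other component of a singular fiber is a $(-1)$-curve, since it is $P$-trivial and $K_S$ is ample.

If a fiber has only one $(-1)$-curve, that curve is multiple, so the section meets the fiber in a $(-2)$-curve. This must be the neighbor of the section in $D$. So there is at most one such fiber, and it contains at most two of the five chains. Every other singular fiber has the form $[1,2^k,1]$. Hence at least three fibers contain two $(-1)$-curves, and $\rho(V)\ge2+8+3$. But $\rho(V)=10-K_V^2=12$, a contradiction.
\end{proof}

\subsection{Results for (ii) and (iii)}\label{last}

\begin{proposition}\label{ii}
In \textup{(ii)}, the type of $S$ is No.~$4$ or No.~$5$.
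\end{proposition}

\begin{proof}
We have $\mu(x)=22/3-K_S^2$ and
\begin{equation}\label{ii1}
K_S^2\le\frac3{n^2}-\frac12+\frac3p\le\frac14+\frac3p .
\end{equation}
In particular $\mu(x)>6$ and $p>7$. If $x$ is a T-singularity, then $K_S^2=1/3$ and $x=T_8(n')$. By \eqref{ii1}, $n=2$ and $n'\le2$, as required.

Suppose that $x$ is not a T-singularity. Let $Z$ be the Wahl point. Then $K_V$ is pseudo-effective and $D=C+D_x$, where $C^2=-3$. With $\lambda=K_V\cdot(K_V+D)$,
\[
K_S^2=\lambda-\tfrac83+\theta,\qquad K_V^2=\lambda-1-\kappa=7-\ell .
\]
By \eqref{ii1}, $\lambda\in\{1,2\}$.

We claim that there is no bridge $E$. If $E$ meets $C$, its image $\Gamma$ has $\eo(S\setminus\Gamma)\le-\frac14+\frac1p<0$, contrary to \eqref{pos}. Otherwise Lemma \ref{bridge} gives $\lambda-\frac53\le\frac14$, so $\lambda=1$. Contract $E$ first in Lemma \ref{mmp}(2). Then $K_{V_0}\equiv0$, and the exceptional locus is connected and contained in $D+E$. So it misses $C$, which contradicts $K_V\cdot C=1$.

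Lemma \ref{mmp} now leaves four possibilities.
\begin{itemize}
\item $K_V$ is nef. Then $\kappa=1$ and $\ell=7$, so $K_S^2\ge\frac13+\frac7p$ by \eqref{one}.
\item $K_V\equiv E$. Then $\kappa=2$, $\ell=8$ and $p\ge25$. The chain contains $[4]$ or $[3,2^k,3]$, so $\theta=-\Delta_x^2\ge1$. Equality would make $x$ a T-singularity. Hence $K_S^2\ge\frac13+\frac1p$.
\item $K_V\equiv4E+2A+C$. Then $x=[2^{a-1},6,2^{b-1}]$ with $a+b=11$. By \eqref{one}, $p\ge51$ and $K_S^2=\frac43-\frac{44}p$.
\item $K_V\equiv2E+A$. Then $K_V\cdot C$ is even.
\end{itemize}
The first three contradict \eqref{ii1}, and the last contradicts $K_V\cdot C=1$.
\end{proof}

\begin{proposition}\label{iii}
In \textup{(iii)}, the type of $S$ is one of Nos.~$4$--$8$.
\end{proposition}

\begin{proof}
The first triple gives Nos.~4 and 5. For the other two, let $Z$ be the set of non-Du Val points of the triple. Then $D=C$ is a $(-3)$-curve, $K_V^2=0$ and $K_V\cdot(K_V+D)=1$. If $K_V$ were not nef, \eqref{count} would give $K_{V_0}\equiv0$ and $K_V^2<0$. So $K_V$ is nef.

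Let $Y$ be the resolution of $x_4$ alone. By abundance, $K_Y$ defines an elliptic fibration $Y\to\mathbb P^1$. Its fibers are irreducible because $\rho(Y)=2$. Let $e$ be the degree of $C\to\mathbb P^1$.

Consider $A_1+A_2+T_6(n)$. For $1\le j\le n-1$ we have $\chi(j\tau)=1$ and $j\tau\not\sim0$. So the $n-1$ distinct classes $K_Y-j\tau$ are effective. Each is vertical and has degree one on $C$, so it is the reduction of a fiber of multiplicity $e$. If $e=1$, these fibers are linearly equivalent and $n=2$. If $e\ge2$, then $C\to\mathbb P^1$ is totally ramified at $n-1$ points, so $n\le3$. We get Nos.~6 and 7.

Consider $A_1+[3]+x$. On $S'$, take the fiber containing the $(-3)$-curve $C'$ of this triple. Its only component $R$ that is not exceptional over $Y$ is a $(-1)$-curve, and $R\cdot C'=1$ by semi-definiteness. Since $K_Y$ is trivial on fibers, $R$ also meets the chain of $x$.

The relatively minimal model has Picard number $10$, and its N\'eron--Severi group is rationally spanned by $C$ and the fiber components. So the image of our fiber has $9$ or $8$ components, according as the fiber contains the $A_1$-curve or not. In particular it has simple normal crossings. Hence the last exceptional curve $R$ meets the rest of the fiber in only two points.

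So the $A_1$-curve lies elsewhere, and the fiber is a tree with at most one branch vertex. Its image is therefore of type $III^*$, with $C'$ as the short arm. After $R$ is contracted, $C'$ is a $(-2)$-curve and no further exceptional curve remains. Thus $x=[2^3,3,2^3]$, which is No.~8.
\end{proof}

\subsection{Proofs of the main statements}

\begin{proof}[Proof of Theorem \ref{main}]
If $-K_S$ is ample, apply Proposition \ref{dP}. If $K_S$ is ample, apply Lemma \ref{red} and Propositions \ref{psef}, \ref{ratprop}, \ref{ii} and \ref{iii}. Existence is given by Examples \ref{ex1} and \ref{ex2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the exact sequence $H^2(M)\to\bigoplus\Z/p_i\to H_1(M)$, a prime dividing two of the orders divides $|H_1(S^0;\Z)|$. This settles the case of five points by \cite{HK1}, the case $K_S\not\equiv0$ by Theorem \ref{main}, and Case (A). Assume now that $K_S\equiv0$.

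In Case (B), Lemma \ref{eff} gives $K_S\sim\tau\not\sim0$. As $\chi(2\tau)=1$, we get $2\tau\sim0$. So $\Cl(S)$ has $2$-torsion.

In Case (C), $\mu_4=1$, so $p_4$ is even. Suppose that $|H_1(S^0;\Z)|$ is prime to $6$. Then $p_1,p_2,p_3$ are odd, and at most one is divisible by $3$. Their product is a square, and their reciprocals have sum at least $1/2$ by \eqref{BMY}. So they are $5,5,9$. Since $\mu_1+\mu_2+\mu_3=8$, the point of order $9$ is a T-singularity, and by \eqref{small} it is not $A_8$. It is therefore $T_1(3)$. The torsion class $K_S$ then has order divisible by $3$, a contradiction.
\end{proof}

\end{document}
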